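\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ren}{\mathbb R^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Dipole solutions and asymptotic behaviour\\ of the $p$-Laplacian flow\\ in half-spaces and convex cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_t=\Delta_pu$, $p>2$, with zero boundary data in a half-space or in any open convex cone of $\ren$, $N\ge2$. The usual conservation laws are not available to fix the similarity exponents, and the profile equation does not reduce to an ODE. We prove that there is exactly one pair of exponents for which a nonnegative, compactly supported self-similar solution exists. This solution is unique up to scaling and its support is convex. It describes the large-time behaviour of all solutions with bounded and compactly supported data, of either sign, also in domains at bounded distance from the cone. For nonnegative data the rescaled supports and their boundaries converge as well. As an application we identify the Fujita exponent of $u_t=\Delta_pu+u^q$ in these domains, and we prove blow-up in the critical case.
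\end{abstract}

\section{Introduction}

This paper deals with the Dirichlet problem for the \emph{evolution $p$-Laplace equation}
\begin{equation}\label{PLE}
\begin{cases}
u_t=\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)&\text{in }G\times(0,\infty),\\
u=0&\text{on }\partial G\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }G,
\end{cases}
\end{equation}
in the slow diffusion range $p>2$. The model domain is the half-space $G=\{x_N>0\}$. The datum $u_0$ is bounded and has bounded support. We want to know how fast the solution decays, how far it spreads, and what shape it takes.

For $G=\ren$ the answer is given by the Barenblatt solutions \cite{Bar}, as Kamin and V\'azquez proved in \cite{KV}. Their exponents are dictated by the conservation of mass; see \cite{Vaz} for a survey of this mechanism. In a half-space mass is lost through the boundary. For the porous medium equation the first moment $\int x_Nu\,dx$ takes its place and leads to the dipole solution \cite{HV}; cone-like domains are studied in \cite{AT}. For the $p$-Laplacian this device fails, since formally
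\[
\frac{d}{dt}\int x_Nu\,dx=-\int|\nabla u|^{p-2}u_{x_N}\,dx,
\]
and the right-hand side does not vanish in general. The exponents must then be found together with the profile. Such exponents are called \emph{anomalous}, or of the second kind.

The cases of \eqref{PLE} with anomalous exponents that have been solved are, to our knowledge, those in which the profile obeys an ODE. Bernis, Hulshof and V\'azquez \cite{BHV} obtained the one-dimensional dipole through the dual porous medium equation. Iagar and V\'azquez \cite{IV} treated exterior domains with $N<p$, where the limit profile is radial. In a half-space of dimension $N\ge2$ the profile depends on at least two variables. We have found in the literature neither an existence result for it nor the sharp decay rate of solutions. Anomalous exponents without symmetry were constructed by Armstrong and Trokhimtchouk \cite{ArT} for uniformly parabolic equations that are homogeneous of degree one, a setting with no free boundaries.

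Our starting point is the work of Feo, V\'azquez and Volzone \cite{FVV} on the anisotropic porous medium equation, where no ODE is available either (see also \cite{CMV}). They observe that a plane travelling wave bounds the advance of the support by an \emph{additive} constant, while the self-similar rescaling contracts it by a \emph{factor}. A large box is therefore invariant, and Schauder's theorem gives a periodic orbit of the rescaled flow. They also control supports by means of self-similar solutions shifted in time. We use both ideas. In \cite{FVV}, however, the exponents are known beforehand, and uniqueness and convergence rest on the conservation of mass. Here the rescaling factor is an unknown of the fixed point problem, and the mass arguments are replaced by concavity and strict comparison.

\medskip
\noindent{\bf Outline of contents and results.} We work under the following hypotheses.

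\smallskip
\noindent(H1) $p>2$, $N\ge2$, and $\Omega\subset\ren$ is a nonempty open convex cone with vertex $0$.

\smallskip
\noindent(H2) $G$ is open and connected, and $\Omega+h_0\subset G\subset\Omega-h_0$ for some $h_0\in\overline\Omega$.

\smallskip
\noindent No smoothness is asked of $\Omega$ or $G$. Thus $G$ may be $\Omega$ itself, or any domain lying between two parallel half-spaces. The case $\Omega=\ren$ is allowed.

Sections \ref{sec.pre} and \ref{sec.sol} collect the scalings and the properties of solutions that we need. Section \ref{sec.ex} contains the first main result, Theorem \ref{thm.ss}: there is a unique $\beta=\beta(\Omega,p)>0$ and, up to scaling, a unique nonnegative compactly supported solution of the form
\[
U(x,t)=t^{-\alpha}F(xt^{-\beta}),\qquad (p-2)\alpha+p\beta=1 .
\]
The profile is examined in Section \ref{sec.prof}. In Section \ref{sec.as} we prove that every solution of \eqref{PLE} approaches a member of this family, uniformly in the natural scale (Theorem \ref{thm.as}). We also show there that $\beta$ is strictly increasing with the cone. Section \ref{sec.supp} gives the convergence of supports and their boundaries. In Section \ref{sec.fuj} we prove that the Fujita exponent of $u_t=\Delta_pu+u^q$ in $G$ is $1+1/\alpha$. We close with comments and open problems.

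\section{Preliminaries}\label{sec.pre}

\subsection{Self-similar solutions and profiles}

A function $U(x,t)=t^{-\alpha}F(xt^{-\beta})$ with
\begin{equation}\label{exp}
(p-2)\alpha+p\beta=1
\end{equation}
solves $U_t=\Delta_pU$ in $\Omega\times(0,\infty)$ if and only if its profile solves
\begin{equation}\label{prof}
-\Delta_pF=\alpha F+\beta\,y\cdot\nabla F\qquad\text{in }\Omega .
\end{equation}
Throughout the paper we put
\[
\nu=\frac{p-2}{p},\qquad \gamma=\frac{p-1}{p-2},\qquad \beta_0=\frac1{N(p-2)+p}.
\]
Two explicit families of weak solutions in $\ren$ will be used. The Barenblatt solutions are
\begin{equation}\label{bar}
t^{-N\beta_0}\Phi_r(xt^{-\beta_0}),\qquad \Phi_r(y)=c_{N,p}\big(r^{\frac p{p-1}}-|y|^{\frac p{p-1}}\big)_+^{\gamma},\qquad r>0 .
\end{equation}
The plane travelling waves are
\begin{equation}\label{tw}
C\,\big(C^{p-2}\gamma^{p-1}t+K-x\cdot\omega\big)_+^{\gamma},\qquad C>0,\quad K\in\R,\quad|\omega|=1 .
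\end{equation}

\subsection{Scalings and renormalized flows}

Let $S_t$ be the solution semigroup of \eqref{PLE} for $G=\Omega$. For $k>0$ put
\[
T_kf(x)=k^{1/\nu}f(x/k).
\]
The homogeneity of the equation and of the cone gives
\begin{equation}\label{scal}
S_tT_k=T_kS_t,\qquad S_t(af)=a\,S_{a^{p-2}t}f\quad(a>0).
\end{equation}
Hence
\[
R_\tau f=e^{\tau/(p-2)}S_{e^\tau-1}f,\qquad\tau\ge0,
\]
is a semigroup that commutes with every $T_k$. For $\alpha,\beta$ as in \eqref{exp}, the flow in self-similar variables is the semigroup
\begin{equation}\label{ren}
\widetilde R_\tau f(y)=T_{e^{-\beta\tau}}R_\tau f(y)=e^{\alpha\tau}(S_{e^\tau-1}f)(e^{\beta\tau}y).
\end{equation}
Its stationary points are the self-similar profiles. So a profile is a solution of the eigenvalue problem $R_\tau F=T_{e^{\beta\tau}}F$, in which $\beta$ is unknown.

Finally, if $u$ solves the equation in $G$ and \eqref{exp} holds, then
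\begin{equation}\label{ulam}
u_\lambda(x,t)=\lambda^\alpha u(\lambda^\beta x,\lambda t)
\end{equation}
solves it in $\lambda^{-\beta}G$. This transformation leaves $U$ unchanged.

\section{Solutions and their main properties}\label{sec.sol}

\subsection{Standard theory}

Solutions of \eqref{PLE} are weak solutions in $C([0,\infty);L^2(G))\cap L^p_{loc}([0,\infty);W^{1,p}_0(G))$. They are always extended by zero outside $G$. We write $\mathcal C$ for the set of nonnegative, continuous, compactly supported functions on $\ren$ that vanish outside $\Omega$. The following facts are classical; see \cite{Lions} and \cite[Chapters III, VI, VIII, IX]{DiB}.

\smallskip
\noindent(P1) For every open set $G$ and every bounded $u_0$ with bounded support there is a unique solution. Its support is bounded on bounded time intervals. The flow preserves order and is a contraction in $L^1$ and in $L^\infty$.

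\smallskip
\noindent(P2) On a bounded domain, a weak subsolution lies below a weak supersolution if it does so on the parabolic boundary. For continuous functions the domain need not be a cylinder. In particular, let $u_i$ solve \eqref{PLE} in $G_i$, with $G_1\subset G_2$, $u_2\ge0$ and $u_1(\cdot,0)\le u_2(\cdot,0)$. Then $u_1\le u_2$.

\smallskip
\noindent(P3) A bounded weak solution and its spatial gradient are locally H\"older continuous, with bounds depending only on the supremum and on the distance to the parabolic boundary. Thus a locally bounded sequence of solutions has a subsequence that converges locally uniformly to a solution.

\smallskip
\noindent(P4) If $f\in\mathcal C$, then $S_tf(x)$ is continuous on $\ren\times[0,\infty)$. For fixed $t>0$, $S_t$ maps any subset of $\mathcal C$ with uniformly bounded heights and supports into an equicontinuous set. This uses only that the complement of a convex set has positive density at boundary points.

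\smallskip
We also need a fact from viscosity theory.

\smallskip
\noindent(P5) Continuous weak solutions are viscosity solutions \cite[Section 4]{JLM}. In a bounded cylinder, an upper semicontinuous viscosity subsolution lies below a continuous viscosity solution if it does so on the parabolic boundary \cite[Theorem 8.2]{CIL}.

\begin{lemma}\label{lem.pos}
Let $G$ be connected and let $u\ge0$, $u\not\equiv0$, solve \eqref{PLE}. Then the sets $\{u(\cdot,t)>0\}$, $t>0$, are nondecreasing in $t$, and their union is $G$.
\end{lemma}

\begin{proof}
For $a>1$, the function $au(x,a^{p-2}t)$ is the solution with datum $au_0\ge u_0$. Hence $t^{1/(p-2)}u$ is nondecreasing in $t$, which is the B\'enilan--Crandall estimate \cite{BC}. This proves the first claim.

The union $E$ of the positivity sets is open and nonempty. Let $x_1\in E$ and $\overline B_r(x_1)\subset G$. At some time we can place below $u$ a small Barenblatt solution centred at $x_1$. It stays below $u$ until its support fills $\overline B_r(x_1)$. Thus $B_r(x_1)\subset E$. It follows that $E$ is relatively closed in $G$, so $E=G$.
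\end{proof}

\subsection{Root concavity}

We call $f\in\mathcal C$ \emph{root concave} if $\{f>0\}$ is convex and $f^\nu$ is concave on that set. The preservation of this property goes back to Daskalopoulos, Hamilton and Lee \cite{DHL} for the porous medium equation and to Lee \cite{Lee} for the $p$-Laplacian. We need it when the free boundary meets a nonsmooth fixed boundary, so we give a proof. It follows the envelope method of \cite{ALL,ILS}.

\begin{proposition}\label{prop.conc}
If $f\in\mathcal C$ is root concave, then so is $S_tf$ for every $t>0$.
\end{proposition}

\begin{proof}
Let $u=S_tf$ and $\theta=1/\nu$. A smooth function $\phi>0$ satisfies
\begin{equation}\label{change}
(\phi^\theta)_t-\Delta_p\phi^\theta=\theta\phi^{\theta-1}\big(\phi_t-H(\phi,\nabla\phi,D^2\phi)\big),
\end{equation}
where
\[
H(r,\xi,X)=\theta^{p-2}\big[r_+^2\operatorname{tr}(A(\xi)X)+(\theta+1)\,r_+|\xi|^p\big]
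\]
and $A(\xi)\ge0$ is the Jacobian matrix of $\xi\mapsto|\xi|^{p-2}\xi$. The function $H$ is continuous because $p>2$.

Let $\Sigma$ be the closure of $\{u>0\}$ in $\ren\times[0,\infty)$. Its time sections $\Sigma_t$ are compact subsets of $\overline\Omega$. A point outside the convex set $\supp f$ is separated from it by a hyperplane, so comparison with \eqref{tw} for large $C$ shows that $\Sigma_0=\supp f$.

\smallskip
(1) Put $W=u^\nu$ on $\Sigma$ and $W=-1$ elsewhere. This function is upper semicontinuous. We claim that it is a viscosity subsolution of $W_t=H(W,\nabla W,D^2W)$ in $\ren\times(0,\infty)$. Where $u>0$ this follows from (P5) and \eqref{change}, and outside $\Sigma$ it is clear.

It remains to consider a smooth $\phi$ that touches $W$ from above at a point $(x_0,t_0)\in\Sigma$ where $u=0$. We must show that $\phi_t(x_0,t_0)\le0$. Suppose the contrary, and set
\[
\psi=\phi+|x-x_0|^2+(t-t_0)^2-r^2/2\qquad\text{in }Q=B_r(x_0)\times(t_0-r,t_0+r).
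\]
In $Q$ we have $\psi=O(r)$, while the derivatives of $\psi$ stay bounded. So $\psi_t\ge H(\psi,\nabla\psi,D^2\psi)$ in $Q$ for small $r$. The function $\psi_+^\theta$ and its flux $\theta^{p-1}\psi_+^{\theta+1}|\nabla\psi|^{p-2}\nabla\psi$ are $C^1$. By \eqref{change}, $\psi_+^\theta$ is a weak supersolution in $Q$. On $\partial Q$ we have $u\le\phi_+^\theta\le\psi_+^\theta$, and $u=0$ outside $\Omega$. By (P2), $u\le\psi_+^\theta$ in $Q$. Hence $u$ vanishes near $(x_0,t_0)$, which contradicts $(x_0,t_0)\in\Sigma$.

\smallskip
(2) Define
\[
\bar u(x,t)=\max\Big\{\Big(\frac{W(x_1,t)+W(x_2,t)}2\Big)^{\theta}:\ x_1,x_2\in\Sigma_t,\ x_1+x_2=2x\Big\},
\]
with $\bar u=0$ if there is no such pair. By compactness, $\bar u$ is upper semicontinuous on $\ren\times[0,\infty)$. We claim that it is a viscosity subsolution of $u_t=\Delta_pu$ for $t>0$.

At a point where $\bar u=0$, a test function from above has a local minimum. Its first derivatives vanish there and the required inequality holds. At a point $(x_0,t_0)$ where $\bar u>0$, write the test function as $\phi^\theta$ and let $(\bar x_1,\bar x_2)$ be a maximizing pair. Put $r_i=W(\bar x_i,t_0)\ge0$ and $r=(r_1+r_2)/2=\phi(x_0,t_0)$. The function
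\[
W(x_1,t)+W(x_2,t)-2\phi\big(\tfrac{x_1+x_2}2,t\big)
\]
has a local maximum, equal to $0$, at $(\bar x_1,\bar x_2,t_0)$. Indeed, near this point it is $\le0$ when both $x_i$ lie in $\Sigma_t$, and it is $\le-1+o(1)$ otherwise.

Let $\xi$ and $Y$ be the spatial gradient and Hessian of $\phi$ at $(x_0,t_0)$. We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL}, whose hypothesis on time derivatives holds by step (1). For every $\ve>0$ it gives numbers $b_i$ and symmetric matrices $X_i$ with
\[
b_1+b_2=2\phi_t(x_0,t_0),\qquad b_i\le H(r_i,\xi,X_i),
\]
\[
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le B+\ve B^2,\qquad\text{where }B=\frac12\begin{pmatrix}Y&Y\\Y&Y\end{pmatrix}.
\]
Testing the matrix inequality on vectors $(r_1\zeta,r_2\zeta)$ we get
\[
r_1^2X_1+r_2^2X_2\le2r^2Y+C\ve I,
\]
with $C$ independent of $\ve$. Since $A(\xi)\ge0$, it follows that $2\phi_t\le2H(r,\xi,Y)+C'\ve$. Letting $\ve\to0$ and using \eqref{change} proves the claim.

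\smallskip
(3) If $x_1,x_2\in\overline\Omega$ have their midpoint on $\partial\Omega$, then neither of them lies in $\Omega$. So $\bar u=0$ on $\partial\Omega$. Moreover, $\bar u$ has bounded support on bounded time intervals, and $\bar u(\cdot,0)=f$ because $\Sigma_0=\supp f$ and $f$ is root concave. By (P5), $\bar u\le u$. Thus $\{u(\cdot,t)>0\}$ is midpoint convex and $u(\cdot,t)^\nu$ is midpoint concave on it. Continuity completes the proof.
\end{proof}

Every $g\in\mathcal C$, $g\not\equiv0$, has a least root concave majorant $\hat g\in\mathcal C$. To construct it, let $K$ be the convex hull of $\supp g$. Put $\hat g=0$ outside $K$, and for $x\in K$ put
\[
\hat g(x)^\nu=\max\Big\{\sum\lambda_ig(x_i)^\nu:\ x_i\in\supp g,\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_ix_i=x\Big\}.
\]
This function is concave on $K$ and upper semicontinuous. It is positive in the interior of $K$, which is contained in $\Omega$, and it vanishes on $\partial K$. Hence $\hat g$ is continuous and belongs to $\mathcal C$.

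\section{Existence and uniqueness of the self-similar solution}\label{sec.ex}

\begin{theorem}\label{thm.ss}
Assume (H1). There are $\beta\in(0,\beta_0]$ and a root concave function $F\in\mathcal C$ with $\max F=1$ such that, with $\alpha$ given by \eqref{exp}, the functions
\[
U_k(x,t)=t^{-\alpha}F_k(xt^{-\beta}),\qquad F_k=T_kF,\quad k>0,
\]
solve the Dirichlet problem in $\Omega$ on every time interval $[t_0,\infty)$, $t_0>0$.

Conversely, let $t^{-\alpha'}F'(xt^{-\beta'})$ be a solution of that problem for $t\ge1$, where $F'\ge0$ is nontrivial and bounded, with bounded support. Then $\alpha'=\alpha$, $\beta'=\beta$ and $F'=F_k$ for some $k>0$.
\end{theorem}

We write $U=U_1$. Existence is proved in this section. Uniqueness is deduced in Subsection \ref{ssec.uniq} from the asymptotic theorem, whose proof uses only the existence part.

\subsection{An invariant box}

We first produce a function that is strictly expanded by the flow. Choose $x_*$ with $\overline B_2(x_*)\subset\Omega$, and put $\varphi=\Phi_1(\cdot-x_*)$. Fix $\tau_1$ by $e^{\beta_0\tau_1}=2$ and write $R=R_{\tau_1}$. By \eqref{bar}, $R\varphi=\Phi_2(\cdot-x_*)$, which is strictly larger than $\varphi$ on $\supp\varphi$. Hence there is $\kappa>1$ with
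\begin{equation}\label{sub}
R\varphi\ge T_\kappa\varphi .
\end{equation}
Fix $\kappa_0\in(1,\kappa)$. For $L>0$ consider the box
\[
\mathcal K=\{f\in\mathcal C:\ f\le1,\ \supp f\subset\overline B_L\}.
\]
It is closed and convex in the uniform norm.

\begin{lemma}\label{lem.box}
If $L$ is large, then $\supp Rf\subset\overline B_{\kappa_0L}$ for all $f\in\mathcal K$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Section 4.2]{FVV}. For every unit vector $\omega$ we have $f\le(L+1-x\cdot\omega)_+^\gamma$. Comparison with \eqref{tw} shows that $Rf$ is supported in the closed ball of radius $L+1+\gamma^{p-1}(e^{\tau_1}-1)$. For large $L$ this radius is at most $\kappa_0L$.
\end{proof}

We fix such an $L$, large enough to have also $\supp\varphi\subset\overline B_L$.

\subsection{A fixed point with unknown scaling factor}

\begin{proposition}\label{prop.fix}
There are $f_*\in\mathcal K$ and $\lambda\ge\kappa$ such that $\max f_*=1$ and $Rf_*=T_\lambda f_*$.
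\end{proposition}

\begin{proof}
To avoid the trivial fixed point we perturb the map, as in the Krein--Rutman theorem \cite{KR}. For $0<\ve<1$ and $f\in\mathcal K$ put
\[
g=\max\{Rf,\,T_\ve\varphi\},\qquad \lambda(f)=\max\{\kappa_0,\,\|g\|_\infty^\nu\},\qquad \Psi_\ve(f)=T_{1/\lambda(f)}\,g .
\]
By the choice of $\lambda(f)$ we have $\Psi_\ve(f)\le1$. By Lemma \ref{lem.box}, $\Psi_\ve(f)$ is supported in $\overline B_L$. So $\Psi_\ve$ maps $\mathcal K$ into itself. The numbers $\lambda(f)$ are bounded independently of $f$ and $\ve$. By (P1) and (P4), $\Psi_\ve$ is continuous and has relatively compact range. Schauder's theorem gives $f_\ve\in\mathcal K$ and $\lambda_\ve=\lambda(f_\ve)$ with
\begin{equation}\label{feps}
T_{\lambda_\ve}f_\ve=\max\{Rf_\ve,\,T_\ve\varphi\}.
\end{equation}

Consider the set $J=\{k>0:\ T_k\varphi\le f_\ve\}$. It contains $\ve/\lambda_\ve$, and it is bounded because $f_\ve\le1$. If $k\in J$, then \eqref{feps} and \eqref{sub} give
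\[
T_{\lambda_\ve}f_\ve\ge RT_k\varphi=T_kR\varphi\ge T_{k\kappa}\varphi,
\]
so $k\kappa/\lambda_\ve\in J$. Since $J$ is bounded, we must have $\lambda_\ve\ge\kappa>\kappa_0$. The definition of $\lambda(f_\ve)$ now shows that $\max f_\ve=1$.

As $\ve\to0$, $T_\ve\varphi\to0$ uniformly, while the functions $Rf_\ve$ stay in a compact set. By \eqref{feps}, a subsequence of $(f_\ve,\lambda_\ve)$ converges. Its limit is the required pair.
\end{proof}

\subsection{From the periodic orbit to a stationary profile}

Define $\beta>0$ by $e^{\beta\tau_1}=\lambda$, and $\alpha$ by \eqref{exp}. The orbit $V(\tau)=\widetilde R_\tau f_*$ of the flow \eqref{ren} has period $\tau_1$. By (P1), $\|V(\tau)\|_1\le e^{(\alpha-N\beta)\tau}\|f_*\|_1$. Periodicity then forces
\[
\alpha\ge N\beta>0,\qquad\text{that is,}\qquad\beta\le\beta_0 .
\]

Let $g=\max_{0\le\sigma\le\tau_1}V(\sigma)\in\mathcal C$, and let $\hat g$ be its least root concave majorant. For all $\tau,\sigma\ge0$ we have $\widetilde R_\tau\hat g\ge V(\sigma+\tau)$, and therefore $\widetilde R_\tau\hat g\ge g$. By Proposition \ref{prop.conc}, $\widetilde R_\tau\hat g$ is root concave, so $\widetilde R_\tau\hat g\ge\hat g$. By the semigroup property, $\widetilde R_\tau\hat g$ is nondecreasing in $\tau$.

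To bound this orbit, take $y_*$ with $f_*(y_*)=1$. As $k\to\infty$, the functions
\[
(T_kf_*)(x+ky_*)=k^{1/\nu}f_*(y_*+x/k)
\]
tend to infinity locally uniformly. So one of them lies above $\hat g$. Since $\Omega\subset\Omega-ky_*$, (P2) gives
\[
\widetilde R_\tau\hat g(y)\le(T_kV(\tau))(y+e^{-\beta\tau}ky_*).
\]
Thus the orbit has bounded heights and supports. Writing $\widetilde R_\tau=\widetilde R_1\widetilde R_{\tau-1}$ and using (P4), we see that it is equicontinuous for $\tau\ge1$.

It follows that $\widetilde R_\tau\hat g$ increases uniformly to some $F\in\mathcal C$. This limit is nontrivial and root concave, and $\widetilde R_\tau F=F$ for all $\tau\ge0$. In other words,
\[
S_{t-1}F(x)=t^{-\alpha}F(xt^{-\beta})\qquad\text{for }t\ge1 .
\]
By \eqref{scal} we may normalize $\max F=1$, and by \eqref{ulam} the initial time may be any $t_0>0$. This proves the existence part of Theorem \ref{thm.ss}.

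\section{Properties of the profile and of its support}\label{sec.prof}

We use the notation
\[
P=\{F>0\},\qquad Z=\{F=1\},\qquad D=P\setminus Z,\qquad w=F^\nu,
\]
and we fix a point $y_0\in Z$. The function $w$ is concave on $\overline P$.

\subsection{Geometry of the profile}

\begin{proposition}\label{prop.geo}
(i) $P$ is bounded and convex. The sets $kP$ increase with $k$, and their union is $\Omega$. The functions $F_k$ are nondecreasing in $k$.

(ii) $F\in C^1(\Omega)\cap W_0^{1,p}(\Omega)$ is a weak solution of \eqref{prof}, and
\begin{equation}\label{key}
(y_0-y)\cdot\nabla F\ge\frac1\nu\,\big(F^{1-\nu}-F\big)\qquad\text{in }\Omega .
\end{equation}

(iii) $Z$ has empty interior, $D$ is connected, and $\nabla F\ne0$ in $D$.
\end{proposition}

\begin{proof}
(i) The positivity set of $U(\cdot,t)$ is $t^\beta P$, so Lemma \ref{lem.pos} gives the statement about the sets $kP$. In particular $0\in\overline P$. By concavity, $w(y/k)\ge w(y)/k$ for $y\in P$ and $k\ge1$. This says that $F_k\ge F$ for $k\ge1$, and monotonicity in $k$ follows.

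(ii) The regularity comes from (P1) and (P3). In $P$, inequality \eqref{key} is the concavity inequality $1\le w(y)+(y_0-y)\cdot\nabla w(y)$. In $\Omega\setminus P$ both sides vanish.

(iii) If $F=1$ on a ball, then \eqref{prof} gives $\alpha=0$, which is false. By \eqref{key}, $\nabla F\ne0$ in $D$. The function $F$ is nonincreasing along rays from $y_0$, so every point of $D$ can be joined within $D$ to the level set $\{F=1/2\}$. This set is the boundary of a convex body, and it is connected because $N\ge2$.
\end{proof}

\subsection{Strict comparison with the self-similar solution}

The equation degenerates where the gradient vanishes, so the usual strong maximum principle does not apply at the maximum points of $U$. We reach those points by a shift in time.

\begin{lemma}\label{lem.strict}
Let $z\le U$ be a continuous weak solution of $z_t=\Delta_pz$ in $\Omega\times(t_*,\infty)$, where $t_*\ge0$. Suppose that $z(x_0,t_0)<U(x_0,t_0)$ for some $t_0>t_*$ and $x_0\in t_0^\beta P$. Then $z(x,t)<U(x,t)$ for all $t>t_0$ and $x\in t^\beta P$.
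\end{lemma}

\begin{proof}
(1) Since $Z$ has empty interior, we may assume that $x_0\in t_0^\beta D$. The difference $\zeta=U-z\ge0$ is a weak solution of
\[
\zeta_t=\operatorname{div}(\bar A\,\nabla\zeta),\qquad \bar A=\int_0^1A\big(s\nabla U+(1-s)\nabla z\big)\,ds .
\]
The eigenvalues of $\bar A$ are comparable to $(|\nabla U|+|\nabla z|)^{p-2}$. By (P3) and Proposition \ref{prop.geo}(iii), this linear equation is locally uniformly parabolic in
\[
\mathcal D=\{(x,t):\ t>t_*,\ x\in t^\beta D\}.
\]
By Moser's Harnack inequality \cite{Mos}, a zero of $\zeta$ propagates along every path in $\mathcal D$ on which time strictly decreases. As $D$ is connected, every point of $\mathcal D$ with $t>t_0$ is joined to $(x_0,t_0)$ by such a path. Hence $\zeta>0$ in $\mathcal D\cap\{t>t_0\}$.

\smallskip
(2) Fix $t_2>t_1>t_0$ and a number $m$ with $\alpha t_2^{-\alpha-1}<m<\alpha t_1^{-\alpha-1}$. The function
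\[
-U_t=t^{-\alpha-1}(\alpha F+\beta y\cdot\nabla F),\qquad y=xt^{-\beta},
\]
is continuous in $\Omega\times(0,\infty)$, and it equals $\alpha t^{-\alpha-1}$ when $y\in Z$. Choose $\delta\in(0,1)$ so small that $-U_t>m$ when $t=t_1$ and $F(y)\ge1-\delta$. On the compact set
\[
\mathcal Q=\{(x,t):\ t_1\le t\le t_2,\ F(xt^{-\beta})\ge1-\delta\}
\]
consider, for small $s>0$, the solution
\[
V_s(x,t)=U(x,t-s)-ms=U(x,t)+s\,\big(-U_t(x,t)-m+o(1)\big).
\]
The error term is uniform on $\mathcal Q$. On the bottom of $\mathcal Q$ we have $V_s\ge U\ge z$ for small $s$. On the lateral boundary, $U-z$ is bounded below by a positive constant by step (1), so $V_s\ge z$ there too. By (P2), $z\le V_s$ in $\mathcal Q$.

For $t=t_2$ and $y\in Z$ we have $-U_t<m$, so $z\le V_s<U$ at these points. Since $t_2>t_0$ was arbitrary, the proof is complete.
\end{proof}

\subsection{A barrier with smaller parameter}

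The next lemma turns a strict inequality inside $P$ into a decrease of the parameter $k$. The price is a shift in space and time, which disappears in the large-time limit. No regularity of $\partial P$ is needed, not even where the free boundary meets $\partial\Omega$.

\begin{lemma}\label{lem.gain}
Let $f$ be continuous on $\ren$, with $f\le F$ everywhere and $f<F$ in $P$. Then there are $k\in(0,1)$, $h\in\Omega$ and $s>0$ such that
\[
U_k(x+h,1+s)>\max\{f(x),0\}\qquad\text{for all }x\in\overline P .
\]
\end{lemma}

\begin{proof}
For small $\ve>0$ take $k=1-\ve$ and $h=\ve y_0$, and define $s$ by $k(1+s)^\beta=1+\ve$. Put $B_\ve(x)=U_k(x+h,1+s)$. Then
\[
B_\ve(x)^\nu=k(1+s)^{-\nu\alpha}\;w\Big(\frac{x+\ve y_0}{1+\ve}\Big).
\]
For $x\in\overline P$, concavity bounds the last factor from below by $(w(x)+\ve)/(1+\ve)$. So there is a constant $C\ge1$, independent of $\ve$, such that
\[
B_\ve(x)^\nu\ge(1-C\ve)(w(x)+\ve)=w(x)+\ve\,\big(1-Cw(x)-C\ve\big)\qquad\text{on }\overline P .
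\]
If $\ve<1/(2C)$, this gives $B_\ve>F\ge\max\{f,0\}$ on $\overline P\cap\{w\le1/(2C)\}$.

On the compact set $\{w\ge1/(2C)\}\subset P$ we have $\max\{f,0\}<F$, and $B_\ve\to F$ uniformly as $\ve\to0$. So the inequality also holds there for small $\ve$.
\end{proof}

\section{Asymptotic behaviour}\label{sec.as}

We extend the self-similar family to all real parameters by setting $U_0=0$ and $U_{-k}=-U_k$, and likewise for $F_k$.

\begin{theorem}\label{thm.as}
Assume (H1) and (H2). Let $u$ solve \eqref{PLE} with a bounded datum $u_0$ of bounded support and arbitrary sign. Then there is $k=k(u_0)\in\R$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}t^{\alpha-N\beta/r}\,\|u(t)-U_k(t)\|_{L^r(\ren)}=0\qquad\text{for all }1\le r\le\infty .
\end{equation}
If $u_0\ge0$ and $u_0\not\equiv0$, then $k>0$.
\end{theorem}

The number $k(u_0)$ is monotone in $u_0$ and constant along the flow. It is a nonlinear substitute for the first moment.

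\subsection{Proof of the asymptotic theorem}

We use the method of the optimal barrier, as in \cite{KPV,IV}. Call a vector $h$ \emph{admissible} if $h\in h_0+\overline\Omega$. For such $h$ we have $\Omega+h\subset G\subset\Omega-h$. If $h\in\Omega$, then all large multiples of $h$ are admissible.

\medskip
(1) \emph{The optimal parameters.} Let $I$ be the set of all $k>0$ for which there are an admissible $h$ and numbers $s\ge0$, $t_1>0$ with
\[
u(x,t)\le U_k(x+h,t+s)\qquad\text{for }x\in\ren,\ t\ge t_1 .
\]
For large $k$ we have $u_0\le k^{1/\nu}F(y_0+x/k)=U_k(x+ky_0,1)$, and $ky_0$ is admissible. So $I$ is nonempty by (P2). Put $k^+=\inf I\ge0$, and let $k^-$ be the same quantity for $-u$.

By Proposition \ref{prop.geo}(i), every $k>k^+$ belongs to $I$. For such $k$, the rescaled solutions \eqref{ulam} satisfy
\begin{equation}\label{upper}
u_\lambda(x,t)\le U_k\big(x+\lambda^{-\beta}h,\ t+s/\lambda\big)\qquad\text{for }t\ge t_1/\lambda,
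\end{equation}
where $h,s,t_1$ depend on $k$ but not on $\lambda$. A similar bound holds for $-u_\lambda$ when $k>k^-$.

\medskip
(2) \emph{Limits of the rescaled solutions.} Every compact subset of $\Omega$ lies in $\lambda^{-\beta}G$ for large $\lambda$. By \eqref{upper} and (P3), any sequence $\lambda_n\to\infty$ has a subsequence along which $u_{\lambda_n}$ converges, locally uniformly in $\Omega\times(0,\infty)$, to a weak solution $z$. It satisfies
\begin{equation}\label{sand}
-U_{k^-}\le z\le U_{k^+}.
\end{equation}
By \eqref{sand}, the extension of $z$ by zero is continuous on $\ren\times(0,\infty)$.

For each fixed $t$ the convergence is uniform on $\ren$. To see this, fix $k>\max\{k^+,k^-\}$ and $\eta>0$. The set $\{U_k(\cdot,t)\ge\eta\}$ is a compact subset of $\Omega$. Outside it we have $|z|\le\eta$, and $|u_{\lambda_n}|\le2\eta$ for large $n$.

\medskip
(3) \emph{If $k^+>0$, then $z=U_{k^+}$ wherever $U_{k^+}>0$.} After applying $T_{1/k^+}$ to $u$ and rescaling $G$ accordingly, we may assume that $k^+=1$. Suppose that $z<U$ at a point $(x_0,t_0)$ with $x_0\in t_0^\beta P$. Replacing $\lambda_n$ by $2t_0\lambda_n$, we may assume that $t_0=1/2$.

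By Lemma \ref{lem.strict}, $z(\cdot,1)<F$ in $P$. By Lemma \ref{lem.gain}, there are $k<1$, $h\in\Omega$ and $s>0$ such that $U_k(\cdot+h,1+s)>z(\cdot,1)$ on $\overline P$. By continuity, there are $\eta>0$ and a neighbourhood $\mathcal N$ of $\overline P$ on which
\[
U_k(x+h,1+s)\ge z(x,1)+\eta .
\]
For large $n$, uniform convergence gives $u_{\lambda_n}(\cdot,1)\le z(\cdot,1)+\eta$. Moreover, \eqref{upper}, used with a parameter slightly larger than $1$, gives $u_{\lambda_n}(\cdot,1)\le0$ outside $\mathcal N$ for large $n$. Therefore
\[
u_{\lambda_n}(x,1)\le U_k(x+h,1+s)\qquad\text{in }\ren .
\]
Fix one such $n$ for which $\lambda_n^\beta h$ is admissible. Undoing the scaling and using (P2), we get
\[
u(x,t)\le U_k\big(x+\lambda_n^\beta h,\ t+\lambda_ns\big)\qquad\text{for }t\ge\lambda_n .
\]
So $k\in I$ although $k<1=\inf I$. This contradiction proves the claim.

\medskip
(4) \emph{Conclusion.} By symmetry, if $k^->0$ then $z=-U_{k^-}$ wherever $U_{k^-}>0$. The sets $k^+P$ and $k^-P$ are nested, so $k^+$ and $k^-$ cannot both be positive. Together with \eqref{sand}, this shows that $z=U_k$ everywhere, where $k=k^+-k^-$.

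The limit does not depend on the sequence, so $u_\lambda(\cdot,1)\to F_k$ uniformly as $\lambda\to\infty$. By \eqref{upper} and its counterpart for $-u$, the supports of these functions are uniformly bounded. Hence they converge in every $L^r$, and this is \eqref{conv}.

Finally, let $u_0\ge0$, $u_0\not\equiv0$, and take $h\in h_0+\Omega$. By Lemma \ref{lem.pos}, $u(\cdot,t_1)$ is positive near $h$ for some $t_1$. So $u(x,t_1)\ge F_{k_1}(x-h)$ for some small $k_1>0$. By (P2),
\[
u(x,t)\ge U_{k_1}(x-h,\,t-t_1+1)\qquad\text{for }t\ge t_1 .
\]
Rescaling gives $z\ge U_{k_1}$, and so $k\ge k_1>0$.\qed

\subsection{Uniqueness, and monotonicity with respect to the cone}\label{ssec.uniq}

\begin{proof}[End of the proof of Theorem \ref{thm.ss}]
Apply Theorem \ref{thm.as} with $G=\Omega$ to the solution $t^{-\alpha'}F'(xt^{-\beta'})$. A shift in time does not affect \eqref{conv}, so there is $k>0$ such that
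\[
t^{\alpha-\alpha'}F'(t^{\beta-\beta'}y)\to F_k(y)\qquad\text{in }L^\infty\cap L^1 .
\]
The $L^\infty$ norms give $\alpha'=\alpha$. The $L^1$ norms then give $\beta'=\beta$, and so $F'=F_k$.
\end{proof}

In particular $\beta(\ren,p)=\beta_0$, and in that case the $U_k$ are the Barenblatt solutions.

\begin{proposition}\label{prop.mon}
If $\Omega'\subsetneq\Omega$ both satisfy (H1), then $\beta(\Omega',p)<\beta(\Omega,p)$. In particular, $\beta<\beta_0$ and $\alpha>N\beta$ whenever $\Omega\ne\ren$.
\end{proposition}

\begin{proof}
We use primes for the objects attached to $\Omega'$. Let $u(t)=S_{t-1}F'$, $t\ge1$, be the solution in $\Omega$. Then $U'\le u$ by (P2), and Theorem \ref{thm.as} gives $\alpha'\ge\alpha$. That is, $\beta'\le\beta$.

Suppose that $\beta'=\beta$. Rescaling the inequality $U'\le u$ gives $F'\le F_{k(F')}$. Let $k_*>0$ be the least $k$ with $F'\le F_k$. After applying $T_{1/k_*}$ to $F'$ we may assume that $k_*=1$, so that $u\le U$.

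By Proposition \ref{prop.geo}(i), the set $P\setminus\Omega'$ is nonempty, and $F'$ vanishes on it. By continuity, Lemma \ref{lem.strict} applies with $t_0$ slightly larger than $1$. It shows that $2^\alpha u(2^\beta y,2)<F(y)$ in $P$. By Lemma \ref{lem.gain} and (P2), $u$ lies for $t\ge2$ below a shifted copy of some $U_k$ with $k<1$. Rescaling once more we obtain $F'\le F_k$, which contradicts $k_*=1$.
\end{proof}

\section{Behaviour of the support for large times}\label{sec.supp}

For a nonnegative solution we consider the rescaled positivity set
\[
P(t)=t^{-\beta}\{x\in G:\ u(x,t)>0\}.
\]
We denote the Hausdorff distance by $d_H$.

\begin{theorem}\label{thm.supp}
In the situation of Theorem \ref{thm.as}, let $u_0\ge0$, $u_0\not\equiv0$, and $k=k(u_0)$. Then
\[
\lim_{t\to\infty}d_H\big(P(t),kP\big)=0,\qquad\lim_{t\to\infty}d_H\big(\partial P(t),\partial(kP)\big)=0 .
\]
\end{theorem}

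\begin{proof}
Fix $\ve>0$. We claim that, for large $t$,
\begin{equation}\label{incl}
\{y\in kP:\ \dist(y,\partial(kP))\ge\ve\}\ \subset\ P(t)\ \subset\ \{y:\ \dist(y,kP)<\ve\}.
\end{equation}
The first inclusion follows from \eqref{conv} with $r=\infty$, since $F_k$ is bounded below by a positive constant on the set on the left. For the second, recall that $k=k^+$. For every $k'>k$, estimate \eqref{upper} with $\lambda=t$ gives
\[
P(t)\subset k'(1+s/t)^\beta P-t^{-\beta}h .
\]
It suffices to take $k'$ close to $k$, and then $t$ large.

Since $kP$ is open, bounded and convex, \eqref{incl} gives the first limit. It also shows that $\partial P(t)$ lies within distance $\ve$ of $\partial(kP)$. Conversely, fix $\delta>0$. If $\ve$ is small, every ball of radius $\delta$ centred on $\partial(kP)$ meets both the inner set in \eqref{incl} and the complement of the outer one. Such a ball therefore meets $\partial P(t)$ for large $t$. This proves the second limit.
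\end{proof}

Thus the support spreads like $t^\beta$ and its limit shape is convex, whatever the initial support was.

\section{The Fujita exponent}\label{sec.fuj}

We now add a reaction term and consider, for $q>1$,
\begin{equation}\label{react}
u_t=\Delta_pu+u^q\quad\text{in }G\times(0,T),\qquad u=0\quad\text{on }\partial G,\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
with $u_0$ bounded and of bounded support. The reaction is locally Lipschitz. So there is a unique maximal solution, the comparison principle holds for bounded sub- and supersolutions, and the solution either is global or becomes unbounded in finite time.

For $p=2$ the exponent that separates blow-up of all solutions from the existence of global ones was found by Fujita \cite{Fuj} in $\ren$. For cones see Levine and Meier \cite{LM} and the references there. For $p>2$ and $G=\ren$ it is $p-1+p/N$, see Galaktionov \cite{Gal}. We have not found a result for half-spaces or cones with $p>2$ and $N\ge2$.

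\begin{theorem}\label{thm.fuj}
Assume (H1) and (H2), and put
\[
q_*=1+\frac1\alpha=p-1+\frac{p\beta}\alpha .
\]

(i) If $1<q\le q_*$, every nontrivial solution of \eqref{react} blows up in finite time.

(ii) If $q>q_*$, then for every $r>0$ the solution is global provided that $\supp u_0\subset B_r$ and $\|u_0\|_\infty$ is small enough.
\end{theorem}

\begin{proof}
We compare $u$ with functions of the form
\[
V(x,t)=a(t)F(y),\qquad y=\frac{x-h(t)}{b(t)} .
\]
Put $\mu=a^{p-2}b^{-p}$ and $\rho=a^{q-1}/\mu=a^{q+1-p}b^p$, and introduce a new time $\sigma$ by $d\sigma=\mu\,dt$.

Test \eqref{prof} with $\min\{F/\delta,1\}\psi$, where $0\le\psi\in C_c^\infty(\ren)$, and let $\delta\to0$. This shows that the zero extension of $F$ satisfies $-\Delta_pF\le\alpha F+\beta y\cdot\nabla F$ weakly in $\ren$. Hence
\begin{equation}\label{resid}
V_t-\Delta_pV\le a\mu\Big[\Big(\frac{a_\sigma}a+\alpha\Big)F+\Big(\beta-\frac{b_\sigma}b\Big)\,y\cdot\nabla F-\frac{h_\sigma}b\cdot\nabla F\Big]
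\end{equation}
in the weak sense, with equality where $y\in\Omega$.

\smallskip
(i) Given constants $\ve\ge0$ and $\Lambda>0$, let
\[
a_\sigma=(\Lambda\ve-\alpha)\,a,\qquad b_\sigma=(\beta-\ve)\,b,\qquad h_\sigma=\ve\,b\,y_0 .
\]
If $h$ is admissible initially, it remains so, and then $V(\cdot,t)\in W_0^{1,p}(G)$. By \eqref{key}, the bracket in \eqref{resid} equals
\[
\ve\big[\Lambda F-(y_0-y)\cdot\nabla F\big]\le\ve\Big[\Big(\Lambda+\frac1\nu\Big)F-\frac1\nu F^{1-\nu}\Big]\le\ve\,C_\Lambda F^q,
\]
where $C_\Lambda=\Lambda(1+\nu\Lambda)^{(q-1)/\nu}$. The last step holds because the middle bracket is nonpositive when $F^\nu\le1/(1+\nu\Lambda)$, and is always at most $\Lambda F$. Thus $V$ is a subsolution of \eqref{react} as long as
\begin{equation}\label{cond}
\ve\,C_\Lambda\le\rho .
\end{equation}
By \eqref{exp} we also have
\begin{equation}\label{rho}
(\log\rho)_\sigma=1-\alpha(q-1)+\ve\,\big(\Lambda(q+1-p)-p\big).
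\end{equation}

Suppose that $u$ is global and nontrivial. It lies above the solution of \eqref{PLE} with the same datum. By Lemma \ref{lem.pos}, at some time we can place $V$ below $u$, with $h$ admissible and $a,b$ small. We then proceed in two stages.

In the first stage we make $\rho$ large. If $q<q_*$, take $\ve=0$. If $q=q_*$, then $q+1-p>0$; take $\Lambda>p/(q+1-p)$ and $\ve>0$ so small that \eqref{cond} holds initially. In both cases \eqref{rho} shows that $\rho$ grows exponentially in $\sigma$. So \eqref{cond} persists, and $\rho$ exceeds any prescribed value after a finite time.

For the second stage, fix $\delta>0$ with $\delta(p-1-q)<p\beta$, and define new constants $\ve>0$ and $\Lambda>0$ by
\[
\beta-\ve=\frac{\delta(p-1-q)}p,\qquad\Lambda\ve-\alpha=\delta .
\]
We switch to these constants once $\rho\ge\ve C_\Lambda$. From then on
\[
(\log\rho)_\sigma=(q+1-p)\delta+p(\beta-\ve)=0,
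\]
so \eqref{cond} continues to hold. Moreover $a_t=\delta\mu a=(\delta/\rho)\,a^q$ with $\rho$ constant. Hence $\max V=a$ blows up in finite time. This contradicts $V\le u$.

\smallskip
(ii) Choose $b(0)$ so large that $b(0)y_0$ is admissible and $F(y_0+x/b(0))\ge1/2$ in $B_r$. Keep $h=-b(0)y_0$ fixed, and let
\[
a_\sigma=(\rho-\alpha)\,a,\qquad b_\sigma=\beta\,b .
\]
Since $G\subset\Omega+h$, equality holds in \eqref{resid} throughout $G$. It gives $V_t-\Delta_pV=a^qF\ge V^q$, so $V$ is a nonnegative supersolution. Now
\[
(\log\rho)_\sigma=1-\alpha(q-1)+(q+1-p)\rho .
\]
As $q>q_*>p-1$, we may take $a(0)$ so small that $\rho(0)<\alpha$ and the right-hand side is initially negative. Then $\rho$, $a$ and $\mu$ all decrease. In particular $t\to\infty$ as $\sigma\to\infty$, so $V$ is global and bounded. It lies above $u$ whenever $\|u_0\|_\infty\le a(0)/2$.
\end{proof}

\section{Comments and open problems}

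\noindent$\bullet$ {\bf Solutions with zero mass in the whole space.} For $j\ge1$, let $\Omega_j$ be the product of a plane sector of opening $\pi/j$ with $\R^{N-2}$. Consider data on $\ren$ that are odd under the reflections in the walls of $\Omega_j$. By uniqueness the solution is odd as well, so it solves \eqref{PLE} in $\Omega_j$. Theorem \ref{thm.as} therefore describes its large-time behaviour, for which the Barenblatt asymptotics of \cite{KV} gives only a zero limit. By reflection we obtain infinitely many nonradial, sign-changing, compactly supported self-similar solutions in $\ren$. Their exponents are all different by Proposition \ref{prop.mon}. The case $j=1$ is the dipole.

\medskip
\noindent$\bullet$ {\bf Nonconvex cones.} The fixed point argument of Proposition \ref{prop.fix} uses convexity only through (P4). The proofs of uniqueness and convergence use it in an essential way, in Lemmas \ref{lem.strict} and \ref{lem.gain}. We do not know how to replace root concavity in a general Lipschitz cone.

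\medskip
\noindent$\bullet$ {\bf Quantitative questions.} The exponent $\beta$ is characterized by a nonlinear eigenvalue problem, and we have no formula for it, even in a half-space. Our proof gives no rate in \eqref{conv}, and it does not cover data with unbounded support. Scaling suggests that Theorem \ref{thm.as} should extend to data decaying like $|x|^{-\ell}$ with $\ell>\alpha/\beta$. The shape of the free boundary at its contact with $\partial\Omega$ is also open.

\end{document}
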